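\documentclass[twocolumn,amsmath,amssymb,prb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}{{\bf r}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bu}{{\bf u}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Rydberg crystallization in a frozen gas: rigorous limits and certification by statistical means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the disordered quantum Ising model of a frozen Rydberg gas, for which a phase transition to a crystal has been inferred from simulations of small samples. We prove that the largest Bragg amplitude per atom vanishes as a power of the atom number in one, two and three dimensions, at every interaction strength, as soon as the atomic line has a nonzero Doppler width. In one dimension the random positions alone have the same effect in the classical limit, and at Rabi frequency $\Omega$ they bound the amplitude by a power of $\Omega$. Order of finite range survives. We show that on a ring of any size it can be certified from the distribution $P(M)$ of the number of Rydberg atoms, through an explicit inequality.
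\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Exciting ultracold atoms to Rydberg states has become a standard way of building strongly interacting spin systems. The underlying mechanism is the blockade: one excited atom detunes its neighbors and suppresses further excitations within a radius $R_B$.\cite{Lukin} If the laser favors excitation, the competition with this repulsion can arrange the excitations into a Rydberg crystal.\cite{Pohl,Schachenmayer} Such patterns have been imaged in optical lattices and tweezer arrays.\cite{Schauss,Bernien}

In a frozen gas the atoms sit at random positions that change from shot to shot, and the most accessible observable is the number $M$ of Rydberg atoms. Breyel, Schmidt and Komnik\cite{Breyel} diagonalized this model for up to about 30 atoms. From the pair correlation function in one dimension they inferred a phase transition to a crystal, and they proposed to locate it through the mean and variance of the distribution $P(M)$. This leaves open whether the transition survives in large samples, and what $P(M)$ strictly implies about spatial order. The width of $P(M)$ is not decisive, since randomly jammed configurations are sub-Poissonian as well,\cite{Sanders} while ordered aggregates can be super-Poissonian.\cite{Gaerttner}

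The scaling arguments of Larkin\cite{Larkin} and of Imry and Ma\cite{ImryMa} speak against a transition. So do simulations of classical particles on a disordered host lattice\cite{Pastur} and of the floating phase in imperfect tweezer arrays,\cite{Soto} although small random displacements do not act as an ordinary random field at leading order.\cite{Li} The closest rigorous results are the theorem of Aizenman and Wehr,\cite{AW} its quantum extension,\cite{AGL} and its quantitative classical version by Dario, Harel and Peled.\cite{DHP} These concern lattice systems whose disorder couples directly to the order parameter, and above two dimensions they need a continuous internal symmetry. In a frozen gas the symmetry at stake is translation, and the random positions enter only through singular couplings. We know of no proof that covers this situation.

Here we obtain three results. Theorem~\ref{th:doppler} excludes crystalline long-range order in dimensions $d=1,2,3$ for all interaction strengths, Rabi frequencies and temperatures, given an arbitrarily small Doppler width. Theorem~\ref{th:position} treats the ring of Ref.~[\onlinecite{Breyel}] with no broadening at all. It excludes order in the classical limit, whereas at nonzero Rabi frequency it only bounds the order. Theorem~\ref{th:witness} turns histograms of $M$ into a lower bound on the crystalline correlations, valid for every atom number and all parameters.

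Section~\ref{sec:model} defines the model and the order parameter and prepares the tools. The theorems are proved and discussed in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusions} summarizes them.

\section{The model and method}
\label{sec:model}

We place $N$ atoms independently and uniformly at positions $\br_i$ in a periodic box of side $L$, with density $\rho=N/L^d$. With $n_i=(1+\sigma_z^{(i)})/2$, the Hamiltonian is
\begin{align}
H&=-\sum_i(\Delta+\delta\eta_i)\,n_i+\frac{\Omega}{2}\sum_i\sigma_x^{(i)}+U,\notag\\
U&=\sum_{i<j}\sum_{{\bf m}\in\mathbb{Z}^d}\frac{C\,n_in_j}{|\br_i-\br_j+{\bf m}L|^6}.
\label{eq:H}
\end{align}
Here $\Delta>0$ is the detuning, $\Omega\ge0$ the Rabi frequency and $C>0$ the interaction strength. The $\eta_i$ are independent standard Gaussian variables, so $\delta$ is the Doppler width. For $\delta=0$ this is the model of Ref.~[\onlinecite{Breyel}], with periodic boundary conditions imposed through images. We write $\langle\cdot\rangle$ for the equilibrium state at temperature $T\ge0$, which is a ground state if $T=0$, and $\E$ for the average over the $\br_i$ and $\eta_i$.

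Unless $\Delta$ and $C$ are displayed, energies are in units of $\Delta$ and lengths in units of $R_B=(C/\Delta)^{1/6}$. The interaction strength is then measured by $\rho$, and the thermodynamic limit is $N\to\infty$ at fixed $\rho$.

Fix any $0<k_0<k_1$, and let $\bG$ run over the vectors of $(2\pi/L)\mathbb{Z}^d$ with $k_0\le|\bG|\le k_1$. Our order parameter is
\begin{equation}
B=\frac1N\,\E\Big\langle\max_{\bG}|S_{\bG}|\Big\rangle,\qquad S_{\bG}=\sum_jn_je^{i\bG\cdot\br_j}.
\end{equation}
The maximum is taken shot by shot, so $B$ also detects crystals whose position, spacing or orientation fluctuates. Since $\E\langle|S_{\bG}|^2\rangle\le N^2B$, a vanishing $B$ rules out undamped oscillations of the pair correlation function.

We take $N$ large and abbreviate $\epsilon_N=(\ln N/N)^{1/2}$. The letter $c$ denotes positive constants that may change from line to line. They depend only on $\rho$, $k_0$, $k_1$ and on upper bounds for $\Omega$, $T$ and $\delta$.

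The method is to probe the gas with a weak potential $\varphi$, with $|\varphi|\le1$. Let $F[\varphi]$ be the free energy of $H-\sum_i\varphi(\br_i)n_i$, and let $\cE[\varphi]=\E F[\varphi]$. The choice $\varphi=h\cos(\bG\cdot\br+\theta)$ couples to $A=\sum_in_i\cos(\bG\cdot\br_i+\theta)$. We define the gain
\begin{equation}
w(h)=\max_{\bG,\theta}\frac{\cE[0]-\cE[\varphi]}{N}\le\frac hN\max_{\bG,\theta}\E\langle A\rangle_\varphi .
\label{eq:w}
\end{equation}
The inequality is the variational principle, with the perturbed state $\langle\cdot\rangle_\varphi$ as trial state. We shall estimate $w$ by three operations on the sample.

\emph{Removing an atom.} Let $F^{(i)}$ be the free energy without atom $i$. Keeping that atom unexcited bounds $F$ from above, and dropping its repulsive interactions bounds $F$ from below. Hence
\begin{equation}
0\le F^{(i)}-F\le\kappa_i\equiv2+\delta|\eta_i|+\Omega/2+T\ln2 .
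\label{eq:remove}
\end{equation}
In particular $F\le0$. This implies $\langle U\rangle_\varphi\le\sum_i\kappa_i$, and so $\E\langle U\rangle_\varphi\le cN$.

\emph{Cutting a ring.} For $d=1$, each term of $U$ corresponds to an arc between two atoms. Mark $Q$ points and drop all terms whose arcs contain one of them. The ring falls into independent open chains, and
\begin{equation}
0\le\cE[\varphi]-\cE_{\rm cut}[\varphi]\le cQ .
\label{eq:cut}
\end{equation}
For the upper bound, first remove the atoms within distance 1 of a cut, using Eq.~\eqref{eq:remove}. The mean norm of the remaining dropped terms is at most $\rho^2\int_1^\infty\!\int_1^\infty(x+y)^{-6}dx\,dy$ per cut.

\emph{Deforming the sample.} Let $\bu_0$ be a smooth vector field with compact support. Let $\Phi_t$ be the flow of $\bu(\br)=\bu_0((\br-{\bf z})/\ell)$, where $\ell\ge1$ and the support fits into the box. The fields $\bu$ and $(\bu\cdot\nabla)\bu$ have Lipschitz constants $c/\ell$ and $c/\ell^2$. The separation ${\bf D}$ of two points therefore obeys $|\dot{\bf D}|\le c|{\bf D}|/\ell$ and $|\ddot{\bf D}|\le c|{\bf D}|/\ell^2$. If all atoms follow the flow for a time $|t|\le\pi/k_0$, then
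\begin{equation}
|U(t)-U-t\dot U|\le\frac{ct^2}{\ell^2}\,U_{\bf z},\qquad|\dot U|\le\frac c\ell\,U_{\bf z}.
\label{eq:deform}
\end{equation}
Here $U_{\bf z}$ collects the terms of $U$ with at least one atom in the support of $\bu$.

It remains to connect $w$ with $B$. Relations of this kind go back to Griffiths.\cite{Griffiths} We need one that allows for the maximum over $\bG$.

\begin{lemma}
\label{lem:bragg}
Let $\Gamma$ be a disorder-dependent state with entropy $\mathcal{S}$ and $\E[\Tr\Gamma H-T\mathcal{S}(\Gamma)]\le\cE[0]+Ne$. For $0<h\le1$, its order parameter satisfies
\begin{equation}
B\le c\,[w(h)+e+\epsilon_N]/h .
\end{equation}
\end{lemma}

\emph{Proof.} Let $\alpha$ label the $\mathcal{N}\le cN$ pairs $(\bG,\theta)$ with $\theta\in\{0,\pi/2,\pi,3\pi/2\}$, so that $\max_{\bG}|S_{\bG}|\le\sqrt2\max_\alpha A_\alpha$. The diagonal operators $p_\alpha=e^{\epsilon_NA_\alpha}/\sum_\beta e^{\epsilon_NA_\beta}$ obey
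\[
\sum_\alpha p_\alpha A_\alpha\ge\max_\alpha A_\alpha-\epsilon_N^{-1}\ln\mathcal{N}.
\]
Regard the $\sqrt{p_\alpha}$ as Kraus operators of a weak measurement, whose outcome $\alpha$ leaves the state $\Gamma_\alpha$.

On average this measurement does not affect diagonal observables. Flipping one atom changes each $p_\alpha$ by at most a factor $e^{2\epsilon_N}$, so the matrix elements of $\sigma_x^{(i)}$ are multiplied by numbers in $[e^{-\epsilon_N},1]$. The mean energy thus rises by at most $N\Omega\epsilon_N/2$. The mean entropy of the $\Gamma_\alpha$ is at least $\mathcal{S}(\Gamma)-\ln\mathcal{N}$. Indeed, a unital channel does not lower the entropy, and mixing $\mathcal{N}$ states raises it by at most $\ln\mathcal{N}$. Using $\Gamma_\alpha$ as trial state for $F[\varphi_\alpha]$ and averaging over outcomes gives
\[
\min_\alpha F[\varphi_\alpha]\le\Tr\Gamma\big(H-h\max_\alpha A_\alpha\big)-T\mathcal{S}(\Gamma)+cN\epsilon_N .
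\]

Now reveal the pairs $(\br_i,\eta_i)$ one at a time. By Eq.~\eqref{eq:remove}, the martingale increments of $F$ are bounded by $c(1+|\eta_i|)$. Therefore $\E e^{\lambda(F-\E F)}\le e^{cN\lambda^2}$ for $|\lambda|\le1$. Setting $\lambda=-\epsilon_N$, summing over $\alpha$ and applying Jensen's inequality yields
\[
\E\min_\alpha F[\varphi_\alpha]\ge\cE[0]-Nw(h)-cN\epsilon_N .
\]
The last two displays prove the lemma. \qed

\section{Results and discussion}
\label{sec:results}

Two simple cases set the scale. Without interactions, $S_{\bG}$ is a sum of $N$ independent bounded terms of zero mean, so $B\le c\epsilon_N$. An ideal crystal has $B=M/N$, which does not decrease with the system size. The interacting gas belongs to the first category.

\begin{theorem}
\label{th:doppler}
For $\delta>0$ and arbitrary $\rho$, $\Omega$ and $T$,
\begin{equation}
B\le\frac{c}{\sqrt\delta}\times
\begin{cases}
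(\ln N/N)^{1/8},&d=1,2,\\
(\ln N/N)^{1/16},&d=3.
\end{cases}
\end{equation}
\end{theorem}

\emph{Proof.} We estimate $w$ at $T>0$. The constants stay bounded as $T\to0$, so the estimates extend to the ground state.

The disorder limits the susceptibility, by the integration by parts familiar from Schwartz and Soffer.\cite{SchwartzSoffer} Let $|v|\le1$ be supported in a region of volume $c\ell^d$, and let $\nu$ be the number of atoms in that region. On $F[\varphi+tv]$, the derivative $\partial_t$ acts as $\delta^{-1}\sum_iv(\br_i)\partial/\partial\eta_i$. Consequently
\begin{align}
-\partial_t^2\cE[\varphi+tv]&=\frac1\delta\,\E\Big[\sum_iv(\br_i)\eta_i\sum_jv(\br_j)\langle n_j\rangle_{\varphi+tv}\Big]\notag\\
&\le\frac{\E\,\nu^{3/2}}{\delta}\le\frac{c\,\ell^{3d/2}}{\delta}.
\label{eq:gauss}
\end{align}
This holds for the cut system too. From now on $\varphi=h\cos(\bG\cdot\br+\theta)$.

For $d=1$, cut the ring at zeros of $\varphi$ into pieces that contain a whole number of periods and have lengths between $\ell$ and $4\ell$. Reflecting a piece about its midpoint preserves its interactions and the distribution of its atoms, but reverses $\varphi$. Its mean free energy is therefore even in $h$. By Eq.~\eqref{eq:gauss} it gains at most $ch^2\ell^{3/2}/\delta$. With Eq.~\eqref{eq:cut},
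\begin{equation}
w(h)\le c\big(\ell^{-1}+h^2\ell^{1/2}/\delta\big).
\end{equation}
The choice $\ell=\epsilon_N^{-1}$, $h=\delta^{1/2}\epsilon_N^{3/4}$ gives $w\le c\epsilon_N$, and Lemma~\ref{lem:bragg} with $e=0$ gives the claim.

For $d=2,3$ cutting is too expensive, and we stir the atoms instead. Choose the first coordinate axis along $\bG$. Let $\bu_0$ have the components $\partial_2\chi$ and $-\partial_1\chi$, and zero third component if $d=3$, where $\chi$ is a fixed radial bump function. Then $\nabla\cdot\bu=0$, so $\Phi_t$ preserves the distribution of the positions.

Take the equilibrium state for positions $\br_i$ and potential $\varphi$ as trial state for positions $\Phi_{-t}\br_i$ and potential $\varphi\circ\Phi_t$. Only the interaction energy changes. Its linear term cancels between $t$ and $-t$, as in the argument of Fr\"ohlich and Pfister,\cite{FroehlichPfister} and Eq.~\eqref{eq:deform} gives
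\[
\cE[\varphi\circ\Phi_t]+\cE[\varphi\circ\Phi_{-t}]-2\cE[\varphi]\le\frac{ct^2}{\ell^2}\,\E\langle U_{\bf z}\rangle_\varphi .
\]
At $T>0$ the derivatives of $F$ with respect to the numbers $\varphi(\br_i)$ are bounded uniformly in the disorder. We may thus divide by $t^2$ and let $t\to0$. The left side becomes
\[
\partial_t^2\cE[\varphi+t\,\bu\cdot\nabla\varphi]\big|_{t=0}-\E\sum_i\langle n_i\rangle_\varphi\,[(\bu\cdot\nabla)^2\varphi](\br_i).
\]
The first term is at least $-ch^2\ell^{3d/2}/\delta$ by Eq.~\eqref{eq:gauss}. In the second,
\begin{align*}
-(\bu\cdot\nabla)^2\varphi={}&h(\bu\cdot\bG)^2\cos(\bG\cdot\br+\theta)\\
&+h\,\bG\cdot[(\bu\cdot\nabla)\bu]\sin(\bG\cdot\br+\theta).
\end{align*}

We now average over the center ${\bf z}$, on which the state does not depend. The field $(\bu\cdot\nabla)\bu$ is a divergence and averages to zero. The average of $(\bu\cdot\bG)^2$ is $|\bG|^2(\ell/L)^d\int(\partial_2\chi)^2$, and that of $U_{\bf z}$ is at most $c(\ell/L)^dU$. Since $\E\langle U\rangle_\varphi\le cN$, we find
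\[
h\Big(\frac\ell L\Big)^d\E\langle A\rangle_\varphi\le c\Big(\frac\ell L\Big)^d\frac{N}{\ell^2}+\frac{ch^2\ell^{3d/2}}{\delta}.
\]
By Eq.~\eqref{eq:w},
\begin{equation}
w(h)\le c\big(\ell^{-2}+h^2\ell^{d/2}/\delta\big).
\end{equation}
Take $\ell=\epsilon_N^{-1/2}$, which is much smaller than $L$, and $h=\delta^{1/2}\epsilon_N^{(4+d)/8}$. Again $w\le c\epsilon_N$, and Lemma~\ref{lem:bragg} gives $B\le c\,\delta^{-1/2}\epsilon_N^{(4-d)/8}$. \qed

The order thus vanishes even if $\delta$ itself decreases as a small power of $N$. The same proof applies to any state with excess free energy $e$ per atom, with $e+\epsilon_N$ in place of $\epsilon_N$. A macroscopic crystal therefore costs a nonzero free energy per atom, however it is prepared.

For $\delta=0$ no random variable couples directly to $n_i$, and Eq.~\eqref{eq:gauss} is lost. In one dimension the convexity of the interaction provides a substitute.

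\begin{theorem}
\label{th:position}
For $d=1$, $\delta=0$ and arbitrary $\rho$,
\begin{equation}
B\le c\,(\Omega+T+\epsilon_N)^{1/13},
\end{equation}
with $c$ independent of $\Omega$ and $T$.
\end{theorem}

\emph{Proof.} Let $H_0$ be the Hamiltonian at $\Omega=0$. In the equilibrium state of $H$, the mean of $H_0$ exceeds its minimum by at most $N(\Omega/2+T\ln2)$. We apply Lemma~\ref{lem:bragg} to $H_0$ at zero temperature, with $h=(\Omega+T+\epsilon_N)^{12/13}$. Since $B\le1$, we may assume that $h$ is small. It then suffices to show
\begin{equation}
w(h)\le c\,(h^{13/12}+L^{-1}).
\label{eq:goal}
\end{equation}
Set $\ell=h^{-2/3}$, $\tau=h^{1/4}$ and $\Lambda=\tau^{-1/12}$. If $L<6\ell$, Eq.~\eqref{eq:goal} follows from $w\le h$. We therefore take $L\ge6\ell$ and cut the ring once, which costs $c/L$ in $w$. A set $s$ of excited atoms then has the energy
\[
\cH(s)=-\sum_{i\in s}[1+\varphi(x_i)]+\sum_{i<j\in s}|x_i-x_j|^{-6}.
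\]

Minimizers of $\cH$ have two properties, which persist if one atom is forced to be excited. First, excited atoms are more than $1/2$ apart, since otherwise de-exciting one of them lowers the energy. Second, every atom lies within distance 2 of an excited one. Otherwise exciting it would cost an interaction energy of at most $2\sum_{k\ge0}(2+k/2)^{-6}<1/2$ and would be favorable.

\emph{Step 1: few atoms are easy to flip.} Let $f_i$ be the lowest excitation energy among all configurations in which atom $i$ is flipped relative to the ground state. We claim that for a closed interval $I$ of length at most $1/2$,
\begin{equation}
\E\,\#\{i:\ x_i\in I,\ f_i\le\tau\}\le c\,\tau^{1/3}.
\label{eq:flip}
\end{equation}
Fix $N-1$ atoms and put the last one at $y\in I$. For sets $s$ of the other atoms, define
\[
\Theta(y)=\min_s\Big[\cH(s)+\sum_{j\in s}|y-x_j|^{-6}\Big],
\]
and let $s(y)$ be a minimizer. The last atom has $f=|\Theta(y)-1-\varphi(y)-\min_s\cH(s)|$. As $h\le\tau$, the condition $f\le\tau$ confines $\Theta(y)$ to a fixed window of width $4\tau$. The left side of Eq.~\eqref{eq:flip} is at most $\rho$ times the mean length of the set of such $y$.

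The set $s(y)$ has no atom in $I$. Call its positions $s_1<s_2<\dots$ to the right of $I$ and $s_{-1}>s_{-2}>\dots$ to the left. Continue these lists with $+\infty$ and $-\infty$, entries that carry no energy, and put $s_0=y$. We show that every $s_k(y)$ is nondecreasing in $y$, by the uncrossing argument of Aubry and Le Daeron.\cite{Aubry}

Let $s$ and $s'$ belong to $y<y'$, and replace them by their entrywise minimum and maximum. These are again configurations of the given atoms, and they contain $y$ and $y'$, respectively. The sum of the one-body terms is unchanged. A pair of labels $j<k$ contributes differently only if the two pairs of positions are nested, say $s_j<s_j'<s_k'<s_k$. Their lengths are then replaced by two intermediate lengths with the same sum. This strictly lowers the energy, because $r^{-6}$ is strictly convex. If an outer entry is infinite, the same follows because $r^{-6}$ is strictly decreasing. Now $s_k>s_k'$ for some $k$ would make the labels $0$ and $k$ nested, contradicting minimality.

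Let $\nu$ count the fixed atoms within distance $\Lambda$ of $I$. Only labels $|k|\le2\Lambda+1$ can occupy this near zone, and each moves monotonically through it. Hence $I$ splits into at most $c\Lambda(\nu+1)$ intervals on which the near part of $s(y)$ is constant.

Let $D$ be the distance from $I$ to the nearest fixed atom farther than 2 from it, or $\Lambda$ if that is smaller. Suppose first that $D+2\le\Lambda$. Then the near part contains an excited atom within $D+3$ of $y$, so its potential has curvature at least $K=42(D+3)^{-8}$. The far part exerts a force of at most $c\Lambda^{-6}=c\sqrt\tau$. For almost all $y<y'$ in one of the intervals,
\[
\Theta'(y')-\Theta'(y)\ge K(y'-y)-c\sqrt\tau .
\]
If $\Theta$ lies in the window on a subset of this interval longer than $2p$, that subset contains three points with gaps of at least $p$. Comparing the mean slopes of $\Theta$ over the two gaps gives $Kp-c\sqrt\tau\le8\tau/p$. Thus $p\le c\sqrt\tau(D+3)^8$, and the total length in question is at most
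\[
c\,\Lambda(\nu+1)\sqrt\tau\,(D+3)^8 .
\]
For $D+2>\Lambda$ this bound exceeds the length of $I$ and holds trivially. A large $D$ requires an empty interval of length $D-2$, so $D$ has an exponential tail. Also $\E\nu^2\le c\Lambda^2$. By the Cauchy--Schwarz inequality the mean length is at most $c\Lambda^2\sqrt\tau=c\tau^{1/3}$, which proves Eq.~\eqref{eq:flip}.

\emph{Step 2: sliding the atoms is cheap.} Take $u_0=1$ on $[-2,2]$, with support in $[-3,3]$, and let $3\ell\le z\le L-3\ell$. For $t=\pi/|G|$, the flow shifts $[z-2\ell,z+\ell]$ rigidly by half a period of $\varphi$. Write $X$ for the positions and $X'=\Phi_tX$.

The probability density of each atom changes by a relative amount of at most $c/\ell$, on a length $6\ell$. The likelihood ratio between the distributions of $X'$ and $X$ thus has variance at most $[1+c/(\ell L)]^N-1\le c/\ell$. For every bounded function $O$,
\begin{equation}
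|\E O(X')-\E O(X)|\le c\,\ell^{-1/2}\sup|O| .
\label{eq:tv}
\end{equation}

Let $s$ and $s'$ be the ground states for $X$ and $X'$, viewed as sets of atom labels, with ties broken by a fixed rule. Let $\Pi(X)$ be the ground-state value of $\dot U$. The spacing of excited atoms gives $U_z\le c\ell$, so $|\Pi|\le c$. By Eq.~\eqref{eq:deform},
\begin{align*}
\cH_{X'}(s)&\le\cH_X(s)+t\,\Pi(X)+c(\ell^{-1}+h\ell),\\
\cH_X(s')&\le\cH_{X'}(s')-t\,\Pi(X')+c(\ell^{-1}+h\ell).
\end{align*}
We add these inequalities, use $\cH_{X'}(s')\le\cH_{X'}(s)$, and apply Eq.~\eqref{eq:tv} to $\Pi$. The excess $\omega=\cH_X(s')-\cH_X(s)\ge0$ then satisfies
\[
\E\,\omega\le c(\ell^{-1/2}+h\ell)\le c\,h^{1/3}.
\]

\emph{Step 3: the excitations slide with the atoms.} Let $Z$ count the atoms with $x_i\in J=[z-\ell,z+\ell]$ on which $s$ and $s'$ differ. Each of them has $f_i\le\omega$, and $Z\le c\ell$ always holds. Equation~\eqref{eq:flip} and Markov's inequality give
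\[
\E Z\le c\ell\,(\tau^{1/3}+\E\,\omega/\tau)\le c\,\ell h^{1/12}.
\]
Let $A_J$ be the contribution of $J$ to the ground-state value of $A$. The shift reverses the cosine, so $|A_J(X)+A_J(X')|\le Z+c$, where $c$ accounts for the ends of $J$. On the other hand, the two means differ by at most $c\ell^{1/2}$ according to Eq.~\eqref{eq:tv}. Hence $|\E A_J|\le c\ell h^{1/12}$.

Such intervals tile the chain up to a length $c\ell$ at its ends. Therefore $\E\langle A\rangle_\varphi\le c(Lh^{1/12}+\ell)$, and Eq.~\eqref{eq:w} yields Eq.~\eqref{eq:goal}. \qed

Order of finite range is compatible with both theorems, and we now show how to establish it by counting. We stay on the ring and restore $\Delta$ and $C$. By $P(M)$ we mean the distribution of the number of excitations found in a single shot. An overline denotes the average over shots, and $\mu(\Delta,C)=\overline M$. Suppose that $\mu$ has been recorded as a function of the detuning at two interaction strengths $C'<C$. Define
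\begin{align}
U_+&=\frac{C}{C-C'}\int_{-\infty}^{\Delta}[\mu(\Delta',C')-\mu(\Delta',C)]\,d\Delta',\notag\\
W&=\frac{L^6U_+/C-\zeta(6)\big(\overline{M^7}-\overline M\big)}{\overline{M^7}},
\label{eq:W}
\end{align}
where $\zeta(6)=\pi^6/945$ and the moments refer to $(\Delta,C)$. Only histograms of $M$ enter $W$.

In a shot with excitations at $y_1<\dots<y_M$, continued by $y_{j+M}=y_j+L$, put $z_j=e^{2\pi iMy_j/L}$ and
\[
\psi=\frac1M\sum_{j=1}^Mz_j,\qquad g_p=\frac1M\sum_{j=1}^M\operatorname{Re}(z_{j+p}z_j^*).
\]
These are the normalized Bragg amplitude and the crystalline correlation between $p$th neighbors. A perfect crystal has $|\psi|=g_p=1$. Shots with $M=0$ carry no weight below.

\begin{theorem}
\label{th:witness}
For $d=1$, all values of $N$, $L$, $\Omega$, $\delta$ and $T$, and every integer $p\ge1$,
\begin{align}
\overline{M^7g_p}\big/\overline{M^7}&\ge1-2p^2W,\label{eq:gp}\\
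\overline{M^7\sin^2(\pi/M)(1-|\psi|^2)}\big/\overline{M^7}&\le W.\label{eq:psi}
\end{align}
\end{theorem}

\emph{Proof.} The mean free energy vanishes as $\Delta\to-\infty$, and its derivative with respect to $\Delta$ is $-\mu$. The integral in Eq.~\eqref{eq:W} is therefore $\cE(C)-\cE(C')$. The equilibrium state at $C$, used as trial state at $C'$, shows that this difference is at least $(1-C'/C)\overline U$. Thus $\overline U\le U_+$.

A shot with $M\ge2$ has
\[
U=C\sum_{k\ge1,\;M\nmid k}\ \sum_{j=1}^M(y_{j+k}-y_j)^{-6}.
\]
For each $k$ the distances have mean $kL/M$, so by convexity equal spacing is optimal.\cite{Hubbard,Ventevogel} Its energy is $C\zeta(6)(M^7-M)/L^6$. We keep the convexity remainder for $k=1$. With $q_j=M(y_{j+1}-y_j)/L$ and $b(q)=q^{-6}-1+6(q-1)$,
\[
L^6U/C-\zeta(6)(M^7-M)\ge M^6\sum_jb(q_j).
\]
For $M=1$ both sides vanish.

Next, $b(q)\ge\sin^2\pi q$ for all $q>0$. For $q\ge4/3$ this follows from $b\ge1$. For smaller $q$, note that $b(q)/(q-1)^2$ decreases with $q$ because $b''$ does, and that at $q=4/3$ it equals $9[1+(3/4)^6]>\pi^2$. Since $|z_{j+1}-z_j|^2=4\sin^2\pi q_j$, averaging over shots gives
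\begin{equation}
\overline{M^6\textstyle\sum_j|z_{j+1}-z_j|^2}\le4W\,\overline{M^7}.
\end{equation}
By the triangle inequality the sum is at least $p^{-2}\sum_j|z_{j+p}-z_j|^2=2M(1-g_p)/p^2$, which proves Eq.~\eqref{eq:gp}. By a discrete Fourier transform it is also at least $4M\sin^2(\pi/M)(1-|\psi|^2)$, which proves Eq.~\eqref{eq:psi}. \qed

A measured $W$ thus guarantees a weighted correlation of at least $1/2$ out to $1/(2\sqrt W)$ lattice spacings, without imaging or a reference simulation. The test assumes that equilibrium is prepared at each detuning, and it needs accurate counting because $W$ is a small difference.

The test does succeed in a dense, weakly driven gas. Take $\delta=T=0$ and $C'\to C$, so that $U_+\to\overline U$. In our reduced units, for $L\ge5$ and $\rho^{-2}+\Omega\sqrt\rho$ small,
\begin{equation}
W\le c\,(\rho^{-2}+\Omega\sqrt\rho).
\label{eq:success}
\end{equation}
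In this bound and its derivation the constants are absolute.

To see this, let $M_*$ minimize the ideal energy $E_M=-M+\zeta(6)(M^7-M)/L^6$. Then $L/2\le M_*\le L$ and $E_{M_*}\le-0.4L$. As a trial state, excite the atom nearest to each site of the ideal lattice, provided that it lies within a quarter of the spacing. The terms linear in the displacements cancel. A distance larger than $r$ has probability at most $e^{-2\rho r}$, so displacements and empty sites together cost at most $cL/\rho^2$ on average. With $|\langle\sigma_x^{(i)}\rangle|\le2\langle n_i\rangle^{1/2}$, the variational principle gives
\[
\overline{E_M}+W\,\overline{M^7}/L^6\le E_{M_*}+cL/\rho^2+\Omega\sqrt{N\mu}.
\]
Because $W\ge0$ and $\overline{E_M}\ge\max(-\mu,E_\mu)$, this forces $L/3\le\mu\le2L$. Equation~\eqref{eq:success} now follows from $\overline{E_M}\ge E_{M_*}$ and $\overline{M^7}\ge\mu^7$. For $\Omega\to0$, counting therefore certifies order over a number of spacings proportional to $\rho R_B$, however long the ring is.

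Finally, the critical value $C/(\Delta L^6)\approx5\cdot10^{-7}$ of Ref.~[\onlinecite{Breyel}] corresponds to $R_B\approx0.09L$. For the 10 and 25 atoms used there, $\rho R_B\approx0.9$ and $2.2$. In view of the results above, we interpret the observed change as a crossover, which sets in when the blockade radius reaches the mean distance between atoms.

\section{Conclusions}
\label{sec:conclusions}

We have proved that a frozen Rydberg gas with any nonzero Doppler width has no crystalline phase in one, two or three dimensions. For the classical chain, positional disorder alone excludes such a phase. What remains is order of finite range. On a ring it can be certified from $P(M)$ through the number $W$, and the certified range grows without bound with the density when the drive is weak.

Our proofs do not settle the case of a strictly unbroadened line. For $d=1$ and $\Omega>0$, Theorem~\ref{th:position} still allows a residual Bragg amplitude of order $(\Omega/\Delta)^{1/13}$, and for $d=2,3$ we have no bound at $\delta=0$. We do not claim that the exponents are optimal. Nor do we exclude transitions to phases without true long-range order, such as a three-dimensional Bragg glass.\cite{Giamarchi}

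\end{document}
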